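# How Much Gain Does a Relay Need in the Block-Fading Multi-Access Channel?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chen, Azarian and Laneman showed that two users who share a half-duplex amplify-forward relay attain the optimal diversity-multiplexing trade-off at high multiplexing gains, but not at low ones. We determine how far from linear a relay must be to close this gap. Suppose that the relay may be any nonlinear device, with any memory, whose incremental power gain is at most $\mathrm{SNR}^{\theta}$. For a single-antenna relay we find the optimal trade-off in closed form for every $\theta\in[0,1]$, every number of users, all rates, and any number of antennas at the users and the destination. The converse allows the relay to know all channels, while a symbol-by-symbol relay that knows none attains it. At $\theta=0$ the result shows that no relay of bounded gain beats amplify-forward, and at $\theta=1$ it is the full-duplex cut-set bound. We also find the trade-off of a multi-antenna relay with a fixed schedule.

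## I. Introduction

### *A. Motivation*

In the multi-access relay channel (MARC), several users reach one destination with the help of a common relay. The multi-access amplify-forward (MAF) protocol of [1] asks very little of this relay, which only scales and repeats what it hears. With two single-antenna users of multiplexing gain $r$ each, its diversity-multiplexing trade-off (DMT) is
$$\min\{2-3r,\ 3(1-2r)\},\qquad 0\le r\le 1/2. \tag{1}$$
The cut-set bound is $\min\{2-2r,\,3(1-2r)\}$, so MAF is optimal only for $r\ge1/3$.

The protocols that do better decode, or quantize and map at random. In both cases a change of the size of the noise at the relay's input can alter its output completely. It is natural to ask whether this sensitivity is necessary, and how much of it is needed. This paper answers both questions exactly.

### *B. Related Research*

For one user, MAF is the non-orthogonal amplify-forward protocol, which is the best single-antenna linear protocol [2]. The MARC was studied under dynamic decode-forward in [3] and under compress-forward in [4]. Codes for MAF were proposed in [5], and a lower bound on the DMT of multi-antenna amplify-forward was given in [6].

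Quantize-map-forward [7] attains the cut-set DMT of the single-antenna relay channel [8], and a variant does so for the single-antenna MARC [9]. For one user with several antennas and an unrestricted relay, the DMT was found in [10] for fixed schedules and in [11] for channel-dependent ones. These works treat either linear relays or unrestricted relays. We know of no earlier DMT result for the classes in between, and of no converse for nonlinear relays of limited gain.

We borrow several ideas. Quantizing at the noise level comes from [7]. Sawtooth and related relay maps were proposed in [12], [13], and dithered random projections followed by a periodic function appear in [14]. Conditioning on the singular values of the direct link follows [10], [11], and splitting errors by the set of users involved follows [16].

### *C. Summary of Results*

Theorem 1 gives the optimal DMT of a MARC with a single-antenna relay of incremental power gain $\mathrm{SNR}^\theta$. In the setting of (1) it reads
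$$d_\theta(r)=\min\{2-2r,\ 2-3r+\theta,\ 3(1-2r)\}. \tag{2}$$
Thus (1) is optimal among all relays of bounded gain, linear or not. The cut-set bound is met over the whole range if and only if $\theta\ge1/4$. For $K$ users the threshold is $1/(K+2)$.

In general, a group of users can lose diversity only if it has exactly as many antennas as the destination. As a result, plain MAF is optimal at all rates in many multi-antenna systems. Theorem 2 treats relays with several antennas and a fixed schedule.

## II. Model and Protocol

### *A. Notation*

Logarithms are natural and $\rho$ is the SNR. We write $x^+=\max(x,0)$, and $\wedge,\vee$ for minimum and maximum. The singular values of $M$ are $s_1(M)\ge s_2(M)\ge\cdots$. A *Gaussian matrix* has i.i.d. $\mathcal{CN}(0,1)$ entries. An event is *negligible* if its probability decays faster than every power of $\rho$. For example, it is negligible that an entry of a Gaussian matrix of fixed size exceeds $L:=\log\rho$ in modulus.

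Let $d_{N,N'}$ be the piecewise-linear function through the points $(k,(N-k)(N'-k))$, $0\le k\le N\wedge N'$, extended by zero. By [15], an $N\times N'$ Gaussian matrix $W$ satisfies, for $r>0$,
$$P\{\log\det(I+\rho WW^*)\le r\log\rho\}=\rho^{-d_{N,N'}(r)+o(1)}. \tag{3}$$

### *B. Model*

There are $K$ users. User $i$ has $m_i$ antennas, the relay has $\nu$, and the destination has $n$. The user-destination, user-relay and relay-destination channels $F,H,G$ are independent Gaussian matrices, constant over a block of $l$ slots. The relay is half-duplex:
$$y_d=Fx+z_d,\quad y_r=Hx+z_r\quad\text{(listening slots)},$$
$$y_d=Fx+Gx_r+z_d\quad\text{(transmitting slots)}.$$
The noises are i.i.d. $\mathcal{CN}(0,1)$. For every channel realization, each terminal has expected energy at most $l\rho$ per block. The destination knows the channels and the users do not.

The messages $W_i$ are independent and uniform, with rates $R_i=(r_i+o(1))\log\rho$ and $r_i>0$. The block length may depend on $\rho$. The diversity gain is $\liminf(-\log P_{\mathcal E}/\log\rho)$, where $P_{\mathcal E}$ is the probability that some message is decoded wrongly. For a nonempty set $\mathcal S$ of users, $m_{\mathcal S},r_{\mathcal S},R_{\mathcal S}$ denote sums over $\mathcal S$, and $F_{\mathcal S},H_{\mathcal S}$ denote the corresponding columns.

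A relay consists of a *schedule*, which is its set of listening slots, and a causal map $\varphi$ from all its observations to all its transmissions. Both may depend on $(F,H,G)$. The relay has *gain exponent* $\theta\in[0,1)$ if, uniformly over channel realizations,
$$\|\varphi(y)-\varphi(y')\|^2\le\rho^{\theta+o(1)}\big(\|y-y'\|^2+l\big)\quad\text{for all }y,y'. \tag{4}$$
The term $l$ exempts changes below the noise level. Hence $\theta=0$ includes amplification, clipping, noise-level quantization, and any map with memory whose Lipschitz constant is bounded. Every map with output energy at most $l\rho$ satisfies (4) with $\theta=1$. Accordingly, gain exponent $1$ will mean that no restriction is imposed.

### *C. Folded Amplify-Forward*

The power constraint keeps a linear relay from having a large gain. In *folded amplify-forward* (FAF), the relay amplifies beyond this limit and folds the result back into range.

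The block is divided into frames of $l_1$ listening slots followed by $l_2$ transmitting slots, so that the listening fraction is $t=l_1/(l_1+l_2)$. Identify complex vectors with real vectors of twice the length. Let $Q$ round each coordinate to the nearest integer. Put $\kappa=\sqrt{\rho/2\nu}$, and let $T(x)$ be the distance from $x$ to $2\kappa\mathbb Z$, applied coordinatewise. Having received $y$ in a frame, the relay sends
$$\Psi(Q(y)),\qquad \Psi(v)=T(\Omega v+\zeta). \tag{5}$$
The entries of the matrix $\Omega$ are i.i.d. uniform on $[-\rho^{\theta/2},\rho^{\theta/2}]$, and those of $\zeta$ are i.i.d. uniform on $[0,2\kappa]$. They are drawn afresh for each frame. The codeword entries of user $i$ are i.i.d. uniform on the disc of radius $\sqrt{\rho/m_i}$.

Since $T$ is 1-Lipschitz and bounded by $\kappa$, every realization satisfies (4) and the energy constraints. It therefore suffices to bound the average error probability and then fix a good realization. For $l_1=l_2=1$ the relay handles one sample at a time. It never uses the channels or the codebooks.

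To state the trade-off, put
$$d^{\rm cut}_m(r)=d_{(m\vee n)+1,\;m\wedge n}(r).$$
For $0<r<n$, with $f=r-\lfloor r\rfloor$ and $u=n-\lfloor r\rfloor$, put
$$\Delta_\theta(r)=\big[\min\{f-u\theta,\ 1-f-(u-1)\theta\}\big]^+,$$
and let $\Delta_\theta(r)=0$ for $r\ge n$.

*Theorem 1:* Let $\nu=1$ and $0\le\theta\le1$. The largest diversity gain achievable with a relay of gain exponent $\theta$ is
$$d_\theta=\min_{\mathcal S\ne\emptyset}\Big[d^{\rm cut}_{m_{\mathcal S}}(r_{\mathcal S})-\mathbf 1\{m_{\mathcal S}=n\}\,\Delta_\theta(r_{\mathcal S})\Big]. \tag{6}$$
FAF with $l_1=l_2=1$ attains $d_\theta$ for every even $l\ge\sum_i m_i+n+1$. MAF attains $d_0$ for the same $l$. The converse remains true if (4) is required only when $\|H\|\ge1$.

The last sentence brings in every channel-dependent amplification coefficient allowed in [1].

For general $\nu$, define
$$\mathcal P_\theta=\{(1,0),(0,1)\}\cup\{(p,\,1+\theta-p):\theta\le p\le1\},$$
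$$\psi(\mu,s)=\min_{0\le j\le\nu\wedge\mu}\big[(\nu-j)(\mu-j)+sj\big],$$
and
$$\Lambda_m(s;t,p,q)=\int_0^1\min_{0\le k\le m\wedge n}\Big[(m-k)(n-k)+sk+\mathbf 1_{\tau<p}\,\psi(m-k,ts)+\mathbf 1_{\tau<q}\,\psi(n-k,(1-t)s)\Big]d\tau. \tag{7}$$
Here $j$ and $k$ are integers, and the integrand takes at most three values.

*Theorem 2:* Let $\nu\ge1$ and $0\le\theta\le1$. Among relays of gain exponent $\theta$ whose schedule does not depend on the channels, the supremum of the achievable diversity gains is
$$\max_{0\le t\le1}\ \min_{\mathcal S\ne\emptyset}\ \min_{(p,q)\in\mathcal P_\theta}\ \max_{s\ge0}\ \big[\Lambda_{m_{\mathcal S}}(s;t,p,q)-s\,r_{\mathcal S}\big]. \tag{8}$$
FAF approaches this value.

We first bound the performance for each channel realization, and then average over the fading.

### *D. Bounds for a Fixed Channel*

Define
$$A_{\mathcal S}(p)=\log\det(I+\rho F_{\mathcal S}^*F_{\mathcal S}+\rho^pH_{\mathcal S}^*H_{\mathcal S}),\qquad B_{\mathcal S}(q)=\log\det(I+\rho F_{\mathcal S}F_{\mathcal S}^*+\rho^qGG^*),$$
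$$I_{\mathcal S}(t;p,q)=tA_{\mathcal S}(p)+(1-t)B_{\mathcal S}(q).$$
The pairs $(1,0)$ and $(0,1)$ correspond to the two usual cuts. The other pairs in $\mathcal P_\theta$ correspond to cuts through the relay at an intermediate signal level.

*Lemma 1:* Fix a channel realization at which a relay of gain exponent $\theta$ listens for a fraction $t$ of the block. Let $Y$ be everything the destination receives. For all $\mathcal S$ and $(p,q)\in\mathcal P_\theta$,
$$I(W_{\mathcal S};Y\mid W_{\mathcal S^c})\le l\,\big[I_{\mathcal S}(t;p,q)+o(\log\rho)\big],$$
uniformly in the channel. For the pairs $(1,0)$ and $(0,1)$, condition (4) is not needed.

*Proof:* We use the maximum-entropy bound in the following form. Suppose that in $N\le l$ slots we observe $M_1U_1+M_2U_2+Z$, where $Z$ is independent unit Gaussian noise and $U_j$ has expected total energy $O(lP_j)$. Then the entropy of the observation exceeds $h(Z)$ by at most
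$$N\log\det(I+P_1M_1M_1^*+P_2M_2M_2^*)+O(l). \tag{9}$$
Indeed, the slot-averaged signal covariance is at most $O(l/N)(P_1M_1M_1^*+P_2M_2M_2^*)$, the function $\log\det$ is concave, and $N\log(l/N)\le l$.

Let $Y_1,Y_2$ be the destination's observations in the listening and transmitting slots, and let $Y_r$ be the relay's. Suppose first that $\theta<1$ and $q=1+\theta-p$. Give the destination $\tilde Y=Y_r+\tilde Z$, where $\tilde Z$ is independent and i.i.d. $\mathcal{CN}(0,\rho^{1-p})$. The mutual information is at most
$$I(W_{\mathcal S};Y_1,\tilde Y\mid W_{\mathcal S^c})+I(W_{\mathcal S};Y_2\mid Y_1,\tilde Y,W_{\mathcal S^c}).$$
After the noise in $\tilde Y$ is normalized, (9) bounds the first term by $ltA_{\mathcal S}(p)+O(l)$.

In the second term, we may subtract from $Y_2$ both $G\varphi(\tilde Y)$ and the signals of the users in $\mathcal S^c$. This term is therefore at most
$$h\big(F_{\mathcal S}X_{\mathcal S}+G[\varphi(Y_r)-\varphi(\tilde Y)]+Z\big)-h(Z).$$
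By (4), the difference in square brackets has expected energy at most $l\rho^{\theta+1-p+o(1)}=l\rho^{q+o(1)}$. So (9) gives the bound $l[(1-t)B_{\mathcal S}(q)+o(\log\rho)]$.

For $(1,0)$, take $\tilde Y=Y_r$, so that the relay's signal cancels. For $(0,1)$, give no side information and use the relay's energy constraint. If $\theta=1$, the only remaining pair is $(1,1)$, whose bound follows from that for $(1,0)$. ■

By Fano's inequality, Lemma 1 has the following consequence for each fixed $\epsilon>0$:
$$I_{\mathcal S}(t;p,q)\le(r_{\mathcal S}-\epsilon+o(1))\log\rho\quad\Longrightarrow\quad P(\mathcal E\mid F,H,G)\ge\frac{\epsilon}{2r_{\mathcal S}}\ \text{ for large }\rho. \tag{10}$$

*Lemma 2:* Fix $l,l_1,l_2$, and a channel whose entries have modulus at most $L$. Up to a negligible term, the average error probability of FAF is at most
$$\rho^{o(1)}\sum_{\mathcal S}\ \max_{(p,q)\in\mathcal P_\theta}\min\big\{1,\ e^{-l[I_{\mathcal S}(t;p,q)-R_{\mathcal S}]}\big\}. \tag{11}$$

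*Proof:* Call a quantity *small* if its norm is at most $\rho^{o(1)}$. If a random complex vector $V$ of fixed dimension is small and has density at most $\rho^{o(1)}$, then
$$P\{MV\text{ is small}\}\le\rho^{o(1)}/\det(I+M^*M). \tag{12}$$
This holds because, in a basis of right singular vectors, the event lies in a product of discs of radii $\rho^{o(1)}(1\wedge s_i(M)^{-1})$.

*Decoder.* Call a message tuple with codewords $x'$ *consistent* if in each frame there is an integer vector $v'$ such that all real coordinates of the following are at most $L+1$ in absolute value:

- $v'-Hx'$ and $y_d-Fx'$ in the listening slots;
- $y_d-Fx'-G\Psi(v')$ in the transmitting slots.

The decoder outputs the consistent tuple if it is unique. Outside a negligible event, all noise coordinates are at most $L$ in absolute value. The true tuple is then consistent, with the vector $v=Q(y_r)$.

*A wrong tuple.* Condition on such noise and on the transmitted codewords $x$, which fixes $v$ in every frame. Take a tuple that is wrong exactly on $\mathcal S$, and put $e=x'_{\mathcal S}-x_{\mathcal S}$. The entries of $e/\sqrt\rho$ are independent and bounded, with bounded densities.

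Consider one frame. Every admissible $v'$ equals $Q(Hx')$ plus one of $\rho^{o(1)}$ fixed integer offsets. Fix the offset. Consistency implies that
$$F_{\mathcal S}e\quad\text{and}\quad H_{\mathcal S}e-(v'-v)\quad\text{are small in the listening slots}, \tag{13}$$
$$F_{\mathcal S}e+G[\Psi(v')-\Psi(v)]\quad\text{is small in the transmitting slots}. \tag{14}$$

If $v'=v$, then (12) bounds the probability of (13) and (14) by $\rho^{o(1)}e^{-l_1A_{\mathcal S}(1)-l_2B_{\mathcal S}(0)}$. Here we used that $G$ is small.

Otherwise $\delta=\|v'-v\|$ satisfies $1\le\delta\le\rho^{1/2+o(1)}$. Split this range into $O(\log\rho)$ dyadic intervals and fix one. On it, $\delta^2=\rho^{1-p+o(1)}$ for some $p\in[0,1]$. By (13), both $F_{\mathcal S}e$ and $\rho^{(p-1)/2}H_{\mathcal S}e$ are small in the listening slots. By (12), this has probability at most $\rho^{o(1)}e^{-l_1A_{\mathcal S}(p)}$.

Condition further on $e$ in the listening slots, which fixes $v'$. The real coordinates of $\Psi(v')-\Psi(v)$ are independent and have the form $T(\eta+\xi)-T(\eta)$. Here $\xi$ is a coordinate of $\Omega(v'-v)$. Because of the dither $\zeta$, the variable $\eta$ is uniform modulo $2\kappa$ and independent of $\xi$.

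Put $\gamma=\rho^{\theta/2}\delta$. Then $|\xi|=O(\gamma)$, and $\xi$ has density $O(1/\gamma)$. Given $\eta$, the range of $\eta+\xi$ meets $O(1+\gamma/\kappa)$ intervals on each of which $T$ is an isometry. Hence $T(\eta+\xi)-T(\eta)$ has size $O(\kappa\wedge\gamma)$ and density $O(1/(\kappa\wedge\gamma))$.

Now $\kappa\wedge\gamma=\rho^{q/2+o(1)}$, where $q=1\wedge(1+\theta-p)$. Applying (12) to $(e/\sqrt\rho,\ \rho^{-q/2}[\Psi(v')-\Psi(v)])$ bounds the conditional probability of (14) by $\rho^{o(1)}e^{-l_2B_{\mathcal S}(q)}$. If $p\ge\theta$, then $(p,q)\in\mathcal P_\theta$. If $p<\theta$, then $q=1$, and we may weaken the bound by replacing $p$ with $0$.

Sum over offsets and dyadic intervals, and multiply over the frames, which are conditionally independent. The wrong tuple is consistent with probability at most $\rho^{o(1)}\max_{(p,q)}e^{-lI_{\mathcal S}(t;p,q)}$. There are at most $e^{lR_{\mathcal S}}$ such tuples, which gives (11). ■

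### *E. Averaging over the Fading*

*Lemma 3:* Let $M=W\,\mathrm{diag}(\rho^{\sigma_i/2})$, where $W$ is an $N\times N'$ Gaussian matrix. Let $\beta_1\ge\dots\ge\beta_{N\wedge N'}\ge0$, and put
$$\mu(y)=\#\{i:\sigma_i>y\},\qquad j(y)=\#\{i:\beta_i>y\}.$$
Up to factors depending only on $N$ and $N'$,
$$P\{s_i(M)^2\le\rho^{\beta_i}\text{ for all }i\}\asymp\rho^{-J},\qquad J=\int_0^\infty(N-j(y))\,(\mu(y)-j(y))^+\,dy.$$

*Proof:* Fix an order of the rows and columns, and perform Gaussian elimination in that order. The *residual* of entry $(a,i)$ is its value after $(a\wedge i)-1$ steps. It equals $M_{ai}$ minus a function of the entries $(a',i')$ with $a'\wedge i'<a\wedge i$. So, given the earlier entries, the residuals with a common value of $a\wedge i$ are independent Gaussians of variances $\rho^{\sigma_i}$.

The probability that every residual is $O(\rho^{\beta_{a\wedge i}/2})$ is therefore $O(\rho^{-J'})$, where
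$$J'=\sum_{a,i}(\sigma_i-\beta_{a\wedge i})^+=\int_0^\infty(N-j(y))\,\#\{i>j(y):\sigma_i>y\}\,dy\ \ge J.$$
Equality holds when the $\sigma_i$ are in decreasing order.

For the upper bound, use the order produced by complete pivoting, with pivots $\pi_c$. The leading $c\times c$ block is a product of $\mathrm{diag}(\pi_1,\dots,\pi_c)$ and two unit triangular matrices with entries bounded by $1$. Also $|\pi_{i+1}|\le2|\pi_i|$. Hence $|\pi_c|=O(s_c(M))$, and every residual with $a\wedge i=c$ is $O(s_c(M))$. A union bound over the finitely many orders proves the upper bound.

For the lower bound, order the $\sigma_i$ decreasingly and fix a small constant $\varepsilon>0$. Require each residual to have modulus at most $\varepsilon\rho^{(\sigma_i\wedge\beta_{a\wedge i})/2}$. Require each diagonal residual to have at least half this modulus. The elimination multipliers are then at most $2$, so the amount subtracted from $M_{ai}$ is $O(\rho^{\sigma_i/2})$. Each requirement thus has conditional probability at least a constant times $\rho^{-(\sigma_i-\beta_{a\wedge i})^+}$.

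On this event, $M$ is a sum of rank-one matrices, the $c$-th of which has norm $O(\varepsilon\rho^{\beta_c/2})$. For small $\varepsilon$ this implies $s_c(M)^2\le\rho^{\beta_c}$ for all $c$. ■

*Lemma 4:* Let $t,p,q\in[0,1]$. Write $\Lambda(s)=\Lambda_{m_{\mathcal S}}(s;t,p,q)$ and $I_{\mathcal S}=I_{\mathcal S}(t;p,q)$.

(a) For $s\ge0$, we have $E\,e^{-sI_{\mathcal S}}\le\rho^{-\Lambda(s)+o(1)}$, uniformly in $p,q$ and bounded $s$.

(b) For $r>0$, there is an event of probability $\asymp\rho^{-\max_{s\ge0}[\Lambda(s)-sr]}$ on which $I_{\mathcal S}\le r\log\rho+O(1)$ and $A_{\mathcal S}(p),B_{\mathcal S}(q)=O(\log\rho)$.

*Proof:* Put $m=m_{\mathcal S}$. A *profile* is a triple of nonnegative integer-valued functions:

- a nonincreasing $k\le m\wedge n$ on $(0,1)$;
- a nondecreasing $j\le\nu\wedge m$ on $(0,p)$;
- a nondecreasing $j'\le\nu\wedge n$ on $(0,q)$.

Define
$$\mathrm{rate}=\int_0^1k+t\int_0^pj+(1-t)\int_0^qj',$$
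$$\mathrm{cost}=\int_0^1(m-k)(n-k)+\int_0^p(\nu-j)(m-k-j)^++\int_0^q(\nu-j')(n-k-j')^+.$$
Comparing integrands with (7) gives
$$\mathrm{cost}+s\cdot\mathrm{rate}\ge\Lambda(s). \tag{15}$$

Let $a_i,\beta_i,\beta_i'$ be the lengths of the sets $\{k\ge i\}$, $\{j\ge i\}$, $\{j'\ge i\}$. Take a singular value decomposition $F_{\mathcal S}=U\Sigma V^*$. Then $F_{\mathcal S}$, $H_{\mathcal S}V$ and $G^*U$ are independent Gaussian matrices. Put
$$M=H_{\mathcal S}V\,\mathrm{diag}(\rho^{(p-a_i)/2})_{i\le m},\qquad M'=G^*U\,\mathrm{diag}(\rho^{(q-a_i)/2})_{i\le n},$$
and consider the event
$$\rho\,s_i(F_{\mathcal S})^2\le\rho^{a_i},\qquad s_i(M)^2\le\rho^{\beta_i},\qquad s_i(M')^2\le\rho^{\beta'_i}\qquad\text{for all }i. \tag{16}$$
Apply Lemma 3 three times. For $M$, the substitution $y=p-\tau$ gives $\mu(y)=m-k(\tau)$ almost everywhere, and $M'$ is similar. Thus (16) has probability $\asymp\rho^{-\mathrm{cost}}$. On (16),
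$$A_{\mathcal S}(p)\le\sum_ia_i\log\rho+\log\det(I+M^*M)+O(1), \tag{17}$$
and likewise for $B_{\mathcal S}(q)$. Hence $I_{\mathcal S}\le\mathrm{rate}\cdot\log\rho+O(1)$.

(a) Outside a negligible event, we can choose first the $a_i\in[0,1]$, and then the $\beta_i\in[0,p]$ and $\beta_i'\in[0,q]$, as multiples of $1/\log\rho$ such that
$$1\vee\rho\,s_i(F_{\mathcal S})^2=\rho^{a_i+o(1)},\quad 1\vee s_i(M)^2=\rho^{\beta_i+o(1)},\quad 1\vee s_i(M')^2=\rho^{\beta_i'+o(1)}.$$
Then (17) is an equality up to $o(\log\rho)$, so $I_{\mathcal S}=(\mathrm{rate}+o(1))\log\rho$. There are $\rho^{o(1)}$ choices. By Lemma 3, each occurs with probability at most $\rho^{-\mathrm{cost}+o(1)}$. Now use (15).

(b) The function $\Lambda$ is concave, piecewise linear and bounded. Let $s^*$ maximize $\Lambda(s)-sr$. By (16), it suffices to find a profile with $\mathrm{rate}\le r$ and $\mathrm{cost}=\Lambda(s^*)-s^*r$.

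Call a profile *optimal at $s$* if it attains all the minima in (7) and in $\psi$ for almost every $\tau$. Then (15) is an equality, and the rate equals $\Lambda'(s)$ if this derivative exists.

For each $s$, choose the largest minimizing $k$ and then the smallest minimizing $j,j'$. We call this choice *canonical*. It is a profile, for two reasons.

- The function $\psi(\mu,s)$ is nondecreasing in $\mu$. So the terms that disappear from (7) as $\tau$ grows are nonincreasing in $k$, and the largest minimizing $k$ cannot increase.
- In the definition of $\psi$, the increment from $j$ to $j+1$ is $s-(\nu+\mu-2j-1)$. So the smallest minimizing $j$ is nondecreasing in $\mu$.

The canonical profile for $s$ slightly above $s^*$ is also optimal at $s^*$, and its rate is at most $r$. If $s^*=0$, this finishes the proof. Otherwise, the canonical profile for $s$ slightly below $s^*$ is optimal at $s^*$ and has rate at least $r$.

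Any profile optimal at $s^*$ can be deformed into the canonical one for $s^*$, as follows. First replace $j$ and $j'$ by the smallest minimizers on $(0,\tau_0)$, and let $\tau_0$ run from $0$ to $1$. Then do the same with $k$ and its largest minimizer, keeping $j,j'$ at the smallest minimizers for the current $k$. The two facts above show that monotonicity is preserved. Optimality is preserved too, and the rate varies continuously. Hence some profile optimal at $s^*$ has rate exactly $r$, and it has the required cost. ■

### *F. Proofs of the Theorems*

*Proof of Theorem 2:* Moving $p$ and $q$ by $O(1/\log\rho)$ changes $I_{\mathcal S}$ by $O(1)$. The maximum in (11) is therefore bounded by a constant times a sum over $O(\log\rho)$ pairs. For $0\le s\le l$ we have $1\wedge x^l\le x^s$. So Lemmas 2 and 4(a) show that FAF achieves
$$\min_{\mathcal S}\ \min_{(p,q)\in\mathcal P_\theta}\ \max_{0\le s\le l}\big[\Lambda_{m_{\mathcal S}}(s;t,p,q)-s\,r_{\mathcal S}\big]. \tag{18}$$
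Since $\Lambda_m\le mn+\nu(m+n)$ and $r_{\mathcal S}>0$, the maximizing $s$ in (8) is bounded. Thus the restriction $s\le l$ is immaterial for large $l$, and the inner maximum is continuous in $(t,p,q,r_{\mathcal S})$. Rational $t\in(0,1)$ then approach (8).

For the converse, pass to a subsequence of SNRs along which the listening fraction tends to some $t$. For each $\mathcal S$ and $(p,q)$, apply Lemma 4(b) with $r=r_{\mathcal S}-\epsilon$, and then (10). Letting $\epsilon\to0$ gives (8). ■

*Proof of Theorem 1:* Fix $\mathcal S$, and write
$$m=m_{\mathcal S},\quad r=r_{\mathcal S},\quad k_0=\lfloor r\rfloor,\quad f=r-k_0,\quad u=(m\wedge n)-k_0.$$

*Achievability with FAF.* We may assume $r<m\wedge n$, since otherwise (6) is zero. We bound (18) at $t=1/2$. For $\nu=1$ we have $\psi(\mu,s/2)=\mu\wedge(s/2)$.

Take $s=m+n-2k_0$, so that $s/2\ge u$. Put $C=(m-k_0)(n-k_0)+sk_0$. For $k=k_0+i$,
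$$(m-k)(n-k)+sk=C+i^2.$$
Each of the two values of $\psi$ in (7) is at least $u-i^+$. If $m\ne n$, one of them is at least $u-(i-1)^+$. Moreover, $i^2\ge i^++(i-1)^+$.

The integrand in (7) is therefore at least $C+u(\mathbf 1_{\tau<p}+\mathbf 1_{\tau<q})$, provided that $m\neq n$ or $(p,q)\in\{(1,0),(0,1)\}$. Since $p+q\ge1$, in these cases
$$\Lambda_m(s)-sr\ge C+u-sr=d^{\rm cut}_m(r).$$

It remains to treat $m=n$ and $p+q=1+\theta$. Take $s=2w+1$ with $w\in\{u-1,u\}$. With $\mu=n-k$,
$$\mu^2+sk=sn-w(w+1)+(\mu-w)(\mu-w-1).$$
Now $\psi(\mu,s/2)\ge w-(w-\mu)^+$ and $(\mu-w)(\mu-w-1)\ge2(w-\mu)^+$. Consequently
$$\Lambda_n(s)-sr\ge(2w+1)(u-f)-w(w+1)+w(1+\theta).$$
Note that $d^{\rm cut}_n(r)=u^2+u-2uf$. The right side above equals $d^{\rm cut}_n(r)-(f-u\theta)$ for $w=u$, and $d^{\rm cut}_n(r)-(1-f-(u-1)\theta)$ for $w=u-1$. Taking the better choice gives (6). All values of $s$ used are at most $\sum_im_i+n+1\le l$.

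*Achievability with MAF.* Use the same codebooks, and let the relay repeat each sample multiplied by $b=[K(1+\|H\|^2)]^{-1/2}$. This meets the energy constraint for $\rho\ge1$. Outside a negligible event, $b=\rho^{o(1)}$ and the forwarded noise is small. In a pair of slots, the users in $\mathcal S$ see the channel
$$M=\begin{pmatrix}F_{\mathcal S}&0\\ bGH_{\mathcal S}&F_{\mathcal S}\end{pmatrix}.$$
Put $D=\log\det(I+\rho F_{\mathcal S}^*F_{\mathcal S})$, and define the scalars
$$\alpha=H_{\mathcal S}(I+\rho F_{\mathcal S}^*F_{\mathcal S})^{-1}H_{\mathcal S}^*,\qquad\alpha'=G^*(I+\rho F_{\mathcal S}F_{\mathcal S}^*)^{-1}G.$$
Both are small. Taking a Schur complement gives
$$\log\det(I+\rho MM^*)=2D+\log(1+\rho b^2\alpha\alpha').$$
On the other hand,
$$2I_{\mathcal S}(\tfrac12;p,1-p)=2D+\log(1+\rho^p\alpha)+\log(1+\rho^{1-p}\alpha').$$
Choose the $p\in[0,1]$ nearest to the solution of $\rho^p\alpha=1$. The second expression then exceeds the first by at most $o(\log\rho)$.

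Decode to the unique tuple whose residuals are small, with a polylogarithmic threshold as in Lemma 2. By (12) and the union bound, (11) holds with $\theta=0$. The preceding calculation therefore applies to MAF.

*Converse.* Outside a negligible event, $A_{\mathcal S}(0)$ and $B_{\mathcal S}(0)$ equal $D+o(\log\rho)$. So, whatever the schedule,
$$I_{\mathcal S}(t;1,0)\le A_{\mathcal S}(1)+o(\log\rho),\qquad I_{\mathcal S}(t;0,1)\le B_{\mathcal S}(1)+o(\log\rho).$$
By (3), (10) and continuity, the diversity gain is at most $d_{n+1,m}(r)\wedge d_{n,m+1}(r)=d^{\rm cut}_m(r)$.

Now let $m=n$ and $\Delta_\theta(r)>0$, so that $\theta<f<1$. Take $p\in(\theta,f)$ and $q=1+\theta-p$. We construct an event that causes errors under every schedule. Put
$$a_1=\dots=a_{k_0}=1,\qquad a_{k_0+1}=p,\qquad a_i=0\ \text{ for }i>k_0+1.$$
Require $\rho\,s_i(F_{\mathcal S})^2\le\rho^{a_i}$ for all $i$. By Lemma 3, this has exponent $(u-1)^2p+u^2(1-p)$.

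Write $F_{\mathcal S}=U\Sigma V^*$, and let $h_i,g_i$ be the entries of $H_{\mathcal S}V$ and $G^*U$. Require also
$$|h_i|^2\le4\rho^{-(p-a_i)^+},\qquad |g_i|^2\le\rho^{-(q-a_i)^+},\qquad |h_{k_0+1}|\ge1.$$
These conditions have exponent $(u-1)(p+q)+(q-p)^+$. They ensure that $\|H\|\ge1$, so (4) is available.

On this event, (17) shows that both $A_{\mathcal S}(p)$ and $B_{\mathcal S}(q)$ are at most $(k_0+p)\log\rho+O(1)$. Since $k_0+p<r$, (10) applies for every $t$. Letting $p\to f$, the diversity gain is at most
$$u^2-(2u-1)f+(u-1)(1+\theta)+(1+\theta-2f)^+=d^{\rm cut}_n(r)-\Delta_\theta(r).$$
This completes the proof. ■

## III. Discussion

We draw several consequences from Theorem 1, so the relay has one antenna throughout.

1) *The result of [1] is the case $\theta=0$.* For $n=1$ we have $\Delta_\theta(r)=[\min\{r-\theta,1-r\}]^+$. Two single-antenna users of equal rate give (2), which reduces to (1) at $\theta=0$. The curve (1) cannot be improved by any relay of bounded gain, whatever its memory or channel knowledge.

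2) *Sensitivity is necessary.* From (6), $d_\theta-d_0\le n\theta$. Any scheme that beats MAF by $\eta$ in diversity gain thus needs gain exponent at least $\eta/n$.

3) *Half-duplex operation costs nothing at $\theta=1$.* Since $\Delta_1=0$, the unrestricted optimum is the full-duplex cut-set bound. This holds for all users, rates and antenna numbers, with a fixed schedule and a symbol-by-symbol relay.

4) *Many users.* Take $n=1$ and $K\ge2$ single-antenna users, each of multiplexing gain $r\le1/K$. Since $(j+1)(1-jr)$ is concave in $j$,
$$d_\theta=\min\{2-2r,\ 2-3r+\theta,\ (K+1)(1-Kr)\}.$$
The first and last terms cross at $r=1/(K+2)$. So the cut-set bound is met for all $r$ exactly when $\theta\ge1/(K+2)$.

   MAF is optimal exactly when $r\ge(K-1)/(K^2+K-3)$. It was suggested in [1] that MAF might be optimal over larger ranges as $K$ grows. In fact the threshold on the total multiplexing gain $Kr$ equals $2/3$ for $K=2,3$ and then rises to $1$, so the range shrinks. What does improve is the largest loss, which is $1/(K+2)$.

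5) *Only square groups lose.* If no group of users has exactly $n$ antennas, MAF is optimal at all rates. In every case it loses at most $\max\Delta_0=1/2$.

6) *With several antennas at the destination, MAF is usually optimal over the whole range.* Let $n\ge2$, and take $K\ne n$ single-antenna users of equal multiplexing gain $r$. Then $d_0=d_1$ for all $r$. This is immediate if $K<n$ or $r\ge1$.

   Otherwise put $\delta=n(1-r)$, and let $V$ be the term of (6) for a group of $n$ users at $\theta=0$. If $\delta\ge1$, then $V\ge2\delta$. This is at least the single-user term $(n+1)\delta/n$. If $\delta<1$, then $V\ge(3\delta-1)^+$. This is at least the term $3((n+1)\delta/n-1)^+$ of a group of $n+1$ users. In both cases the square group does not lower the minimum.

One case is not settled here: a relay with several antennas whose schedule depends on the channels. Such schedules are known to help an unrestricted relay [11]. Lemmas 1 and 2 give matching bounds for each channel realization and listening fraction, but we have not evaluated the resulting exponent.

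## IV. Conclusion

For a single-antenna half-duplex relay, the optimal DMT of the MARC is the cut-set bound reduced by an explicit penalty. The penalty depends on the relay's incremental gain, and it affects only groups of users with as many antennas as the destination. Amplify-forward is optimal when the gain is bounded. Amplifying further and folding the output is optimal at every larger gain, and eventually removes the penalty. The same protocol is optimal for multi-antenna relays with a fixed schedule.
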